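\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\sdep}{sdepth}
\DeclareMathOperator{\Ann}{Ann}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ab}{\mathbf{a}}
\newcommand{\cb}{\mathbf{c}}
\newcommand{\Sb}{\mathbf{s}}
\newcommand{\gb}{\mathbf{g}}
\newcommand{\eb}{\mathbf{e}}
\newcommand{\nb}{\mathbf{0}}
\newcommand{\Xb}{\mathbf{X}}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\with}{\,:\,}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}

\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{ex}[theo]{Example}
\newtheorem{question}[theo]{Question}
\newtheorem{construction}[theo]{Construction}

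\begin{document}

\title[How to recognize a Stanley decomposition]{How to recognize a Stanley decomposition by cancelling a variable}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In this note we give a short proof of the theorem of Ichim, Katth\"an and Moyano-Fern\'andez which decides, by means of finitely many generic determinants, whether a Hilbert decomposition of a multigraded module comes from a Stanley decomposition.
The proof is self-contained and covers finite and infinite fields together. It rests on one observation: in a relation whose degree lies outside a certain box, a variable can be cancelled.
As an application, we recover the computability of the Stanley depth.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a finitely generated $\ZZ^n$-graded module over the polynomial ring $R=\KK[X_1,\dots,X_n]$, where $\KK$ is any field.
Interest in its \emph{Stanley depth} $\sdep M$ arose from the inequality $\depth M\le\sdep M$, conjectured by Stanley \cite{St} and disproved by Duval, Goeckner, Klivans and Martin \cite{DGKM}.
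In his survey, Herzog asked for an algorithm that computes this invariant \cite[Question 1.65]{H}.

For quotients of monomial ideals such an algorithm is due to Herzog, Vladoiu and Zheng \cite{HVZ}.
For a general module it is natural to start from the \emph{Hilbert decompositions} of Bruns, Krattenthaler and Uliczka \cite{BKU}, which prescribe the shape of a Stanley decomposition but not its generators.
Ichim and Moyano-Fern\'andez \cite{IJ} showed that finitely many shapes suffice. This leaves the following problem.

\begin{question}\label{Q:main}
Given a Hilbert decomposition of $M$, how can one tell whether generators exist that turn it into a Stanley decomposition?
\end{question}

The answer is the main theorem of Ichim, Katth\"an and Moyano-Fern\'andez \cite[Theorem 3.4]{IKM}, restated below as Theorem \ref{thm:main}. It is a condition on generic determinants, one for each degree in a box $[\nb,\gb]$.
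Their proof, which is the only one we know of, has four ingredients:
\begin{enumerate}
\item the equivalence of several descriptions of $\gb$-determined Hilbert decompositions \cite[Proposition 2.4]{IKM};
\item a test for Stanley decompositions arising from Hilbert partitions \cite[Proposition 4.4]{IJ}, which is available because of (1);
\item a separate argument that removes the hypothesis on annihilators from this test;
\item for finite fields, the ideal of polynomials vanishing at all rational points and a Gr\"obner basis of it.
\end{enumerate}

We prove the same theorem with less.
A single cancellation, carried out in Lemma \ref{lem:cancel}, takes the place of (1), (2) and (3). The bound on the number of roots of a polynomial in one variable takes the place of (4) and settles infinite fields at the same time.
No result from the literature is needed in the proof.

We would like to make clear what is borrowed.
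The theorem, its matrices and the idea of specializing generic elements belong to \cite{IKM}.
That a Hilbert decomposition with chosen generators is a Stanley decomposition as soon as the generators satisfy no relation is \cite[Proposition 2.9]{BKU}.
Lemma \ref{lem:cancel} is a more general form of \cite[Proposition 4.4]{IJ}, the closest earlier result, and the device of cancelling a variable in a relation occurs for another purpose in the proof of \cite[Proposition 2.11]{BKU}.
The fact about polynomials is classical, see for instance \cite[Lemma 2.1]{A}.
Our contribution is to notice that cancellation alone gives the reduction to the box, so that the structure theory of the decomposition can be left out.

\medskip

Section \ref{sec:pre} contains the definitions, and Section \ref{sec:main} the proof.
In Section \ref{sec:algo}, which is not needed for the main theorem, we use the same lemma to deduce the answer to Herzog's question.
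Results of \cite{BKU,IJ,IKM} are numbered as in the arXiv versions.

\section{Prerequisites}\label{sec:pre}

The ring $R$ is graded by $\deg X_k=\eb_k$, the $k$-th unit vector, and $\Xb^\ab$ is the monomial of degree $\ab\in\NN^n$.
We order $\ZZ^n$ componentwise by $\preceq$ and put $[\nb,\gb]:=\set{\ab\with\nb\preceq\ab\preceq\gb}$.
Below, each $R_i$ is a subalgebra $\KK[Z_i]:=\KK[X_k\with k\in Z_i]$ for some $Z_i\subseteq\set{1,\dots,n}$, and all index sets $I$ are finite.

\begin{defi}
\begin{enumerate}
\item A family $(R_i,m_i)_{i\in I}$ with homogeneous $m_i\in M$ is a \emph{Stanley decomposition} of $M$ if $R_i\cap\Ann m_i=0$ for all $i$ and $M=\bigoplus_i R_im_i$ as a vector space.
\item A family $(R_i,\Sb_i)_{i\in I}$ with $\Sb_i\in\ZZ^n$ is a \emph{Hilbert decomposition} of $M$ if $\bigoplus_iR_i(-\Sb_i)$ and $M$ have the same dimension in every degree. It is \emph{induced by a Stanley decomposition} if there are $m_i\in M_{\Sb_i}$ for which $(R_i,m_i)_{i\in I}$ is a Stanley decomposition.
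\item In both cases the \emph{depth} of the decomposition is $\min_i|Z_i|$. The largest depth of a Stanley decomposition is $\sdep M$.
\end{enumerate}
\end{defi}

To any family $(R_i,m_i)_{i\in I}$ with $m_i\in M_{\Sb_i}$ we attach the degree-preserving $\KK$-linear map
\[
\varphi\colon\bigoplus_{i\in I}R_i(-\Sb_i)\longrightarrow M,\qquad (f_i)_{i\in I}\longmapsto\sum_{i\in I}f_im_i .
\]
By definition, \emph{the family is a Stanley decomposition if and only if $\varphi$ is bijective}; the condition on annihilators is part of injectivity.
We write $\varphi_\ab$ for the component of $\varphi$ in degree $\ab$. Its source has a basis consisting of one monomial $\Xb^{\ab-\Sb_i}$ for each index in
\[
\cC(\ab):=\set{i\in I\with \Sb_i\preceq\ab\text{ and }\Xb^{\ab-\Sb_i}\in R_i}.
\]

\begin{defi}\label{def:gdet}
Let $\gb\in\NN^n$.
\begin{enumerate}
\item Following Miller \cite{M}, we call $M$ \emph{positively $\gb$-determined} if it vanishes in the degrees outside $\NN^n$ and $X_k\colon M_\ab\to M_{\ab+\eb_k}$ is bijective for all $k$ and $\ab$ with $a_k\ge g_k$.
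\item A Hilbert decomposition $(R_i,\Sb_i)_{i\in I}$ of such a module is \emph{$\gb$-determined} if $\Sb_i\preceq\gb$ for all $i$.
\end{enumerate}
\end{defi}

In (2) we have $M_{\Sb_i}\neq0$, so in fact $\Sb_i\in[\nb,\gb]$.
In \cite{IKM}, a $\gb$-determined decomposition is required to satisfy four equivalent conditions. Ours is the first of them, and we shall use none of the others.
After a shift of degrees, any given module and Hilbert decomposition satisfy Definition \ref{def:gdet} for large $\gb$, cf.~\cite[Proposition 2.5]{M}.

\section{When does a Hilbert decomposition admit generators?}\label{sec:main}

In this section $M$ is positively $\gb$-determined. We begin with the reduction to finitely many degrees.

\begin{lemma}\label{lem:cancel}
Let $(R_i,m_i)_{i\in I}$ be any family with $m_i\in M_{\Sb_i}$ and $\Sb_i\in[\nb,\gb]$.
If $\varphi_\ab$ is injective for all $\ab\in[\nb,\gb]$, then $\varphi$ is injective.
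\end{lemma}

\begin{proof}
Otherwise, take a nonzero homogeneous element $(f_i)_i$ of $\ker\varphi$ whose degree $\ab\in\NN^n$ is minimal.
By hypothesis, $a_k>g_k$ for some $k$.
Each nonzero $f_i$ is a scalar multiple of $\Xb^{\ab-\Sb_i}$, and $a_k>(\Sb_i)_k$. Hence $f_i=X_kf_i'$ for all $i$, and $f_i'\in R_i$ because $R_i$ contains the divisors of its monomials.
Now $X_k\sum_if_i'm_i=0$, and $X_k$ is injective on $M_{\ab-\eb_k}$ since $a_k-1\ge g_k$.
So $(f_i')_i$ is a nonzero element of $\ker\varphi$ of degree $\ab-\eb_k$, a contradiction.
\end{proof}

\begin{construction}[{\cite[Construction 3.2]{IKM}}]\label{const}
Let $(R_i,\Sb_i)_{i\in I}$ be a $\gb$-determined Hilbert decomposition of $M$.
Fix a basis $(b_{\ab,j})_j$ of $M_\ab$ for every $\ab\in[\nb,\gb]$, and form the generic elements $\tilde m_i:=\sum_jY_{i,j}b_{\Sb_i,j}$, where the $Y_{i,j}$ are indeterminates.
Let $A_\ab$ be the matrix whose columns are the coordinate vectors of the elements $\Xb^{\ab-\Sb_i}\tilde m_i$, $i\in\cC(\ab)$, in the basis $(b_{\ab,j})_j$.
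This matrix is square, as $|\cC(\ab)|=\dim_\KK M_\ab$. We put
\[
P:=\prod_{\ab\in[\nb,\gb]}\det A_\ab\ \in\ \KK[Y_{i,j}],
\]
where an empty matrix has determinant $1$.
If $|\KK|=q<\infty$, we let $\tilde P$ be the result of repeatedly replacing exponents $e\ge q$ in $P$ by $e-(q-1)$, until all are less than $q$, and collecting terms.
\end{construction}

We can now state and prove the theorem.

\begin{theo}[{\cite[Theorem 3.4]{IKM}}]\label{thm:main}
Let $\mathfrak D$ be a $\gb$-determined Hilbert decomposition of $M$.
\begin{itemize}
\item[(a)] For infinite $\KK$, the decomposition $\mathfrak D$ is induced by a Stanley decomposition if and only if none of the polynomials $\det A_\ab$, $\ab\in[\nb,\gb]$, is zero.
\item[(b)] For finite $\KK$, it is induced by a Stanley decomposition if and only if $\tilde P\ne0$.
\end{itemize}
\end{theo}

\begin{proof}
A choice of elements $m_i\in M_{\Sb_i}$ is a choice of values $y=(y_{i,j})$ in $\KK$ for the $Y_{i,j}$, and $A_\ab(y)$ is then the matrix of $\varphi_\ab$.
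In every degree, the source and the target of $\varphi$ have the same finite dimension. Together with Lemma \ref{lem:cancel} this gives
\[
\varphi\text{ is bijective}\iff\varphi\text{ is injective}\iff P(y)\neq0 .
\]
Thus $\mathfrak D$ is induced by a Stanley decomposition exactly when $P$ is not the zero \emph{function}.

Put $Q:=P$ in case (a) and $Q:=\tilde P$ in case (b).
Then $Q$ has degree less than $|\KK|$ in each variable, and it defines the same function as $P$, because $c^q=c$ in a field with $q$ elements.
If $Q=0$, this function is zero.
If $Q\ne0$, regard $Q$ as a polynomial in one variable over the domain of polynomials in the others. It has fewer than $|\KK|$ roots, so it stays nonzero when a suitable element of $\KK$ is substituted for this variable. Treating the remaining variables in turn, we find $y$ with $Q(y)\neq0$.
This proves (b), and also (a), since $P\ne0$ if and only if all its factors are nonzero.
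\end{proof}

\begin{rema}
The reason why so little is needed is that Lemma \ref{lem:cancel} divides a relation only by a variable that visibly occurs in all of its terms.
The argument in \cite{IJ} first shows, from the shape of a Hilbert partition, that the monomial leading from the box to a given degree lies in the relevant subalgebras $R_i$. In order to apply it, one has to know that $X_k\in R_i$ whenever $(\Sb_i)_k=g_k$, and this is part of \cite[Proposition 2.4]{IKM}.
Here no knowledge of the variables of $R_i$ is required.
\end{rema}

The next example illustrates the theorem. It also shows that the one hypothesis we have placed on $\mathfrak D$ cannot be omitted.

\begin{ex}
Let $n=2$ and $M=R/(X_2)\oplus R(-\eb_2)$. This module is positively $\gb$-determined for $\gb=\eb_2$, and $\dim_\KK M_\ab=1$ for all $\ab\in\NN^2$. The box is $\set{\nb,\eb_2}$. Consider the Hilbert decompositions
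\[
R,\qquad \KK[X_1]\oplus R(-\eb_2),\qquad \KK\oplus\KK[X_2](-\eb_2)\oplus R(-\eb_1).
\]
For the first one $A_{\eb_2}=(0)$, so it is not induced by a Stanley decomposition.
For the second one $P=Y_{1,1}Y_{2,1}$, so it is induced by one over every field.
For the third one the two determinants in the box are again $Y_{1,1}$ and $Y_{2,1}$. However, $\Sb_3=\eb_1\not\preceq\gb$, and the last summand has no generator, since $X_2M_{\eb_1}=0$.
\end{ex}

\section{Computing the Stanley depth}\label{sec:algo}

To pass from Theorem \ref{thm:main} to an algorithm, one needs to know that $\gb$-determined decompositions attain the Stanley depth.
This is due to Ichim and Moyano-Fern\'andez. We keep their construction and verify it with Lemma \ref{lem:cancel}.
Let $M\neq0$ be positively $\gb$-determined.

\begin{propo}[{cf.~\cite[Theorem 4.6]{IJ}}]\label{prop:trunc}
Let $(\KK[Z_i],m_i)_{i\in I}$ be a Stanley decomposition of $M$, and let $\Sb_i=\deg m_i$. Put
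\[
I':=\set{i\in I\with\Sb_i\preceq\gb},\qquad Z_i':=Z_i\cup\set{k\with(\Sb_i)_k=g_k}.
\]
Then $(\KK[Z_i'],m_i)_{i\in I'}$ is a Stanley decomposition of $M$ of at least the same depth.
\end{propo}

\begin{proof}
Let $\varphi$ and $\varphi'$ be the maps attached to the two families.
The discarded summands and the added variables contribute only to degrees outside $[\nb,\gb]$.
Hence $\varphi'_\ab=\varphi_\ab$ is bijective for $\ab\in[\nb,\gb]$, and $\varphi'$ is injective by Lemma \ref{lem:cancel}.

For the other degrees $\ab\in\NN^n$ we prove surjectivity by induction on $a_1+\dots+a_n$.
Choose $k$ with $a_k>g_k$, so that $M_\ab=X_kM_{\ab-\eb_k}$.
By induction, $M_{\ab-\eb_k}$ is spanned by elements $\Xb^\cb m_i$ with $i\in I'$, $\Xb^\cb\in\KK[Z_i']$ and $c_k+(\Sb_i)_k=a_k-1\ge g_k$.
For each of them $c_k>0$ or $(\Sb_i)_k=g_k$, and in both cases $k\in Z_i'$.
So $X_k\Xb^\cb m_i$ lies in the image of $\varphi'$, as required.
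The claim on the depth follows from $I'\subseteq I$ and $Z_i\subseteq Z_i'$.
\end{proof}

\begin{coro}[{\cite[Section 4]{IKM}}]
The Stanley depth of $M$ is the largest depth of a $\gb$-determined Hilbert decomposition satisfying the condition of Theorem \ref{thm:main}.
In particular, it can be computed from a presentation of $M$, provided that $|\KK|$ is known and the arithmetic of $\KK$ is effective.
\end{coro}

\begin{proof}
The first statement combines Proposition \ref{prop:trunc} with Theorem \ref{thm:main}.
A $\gb$-determined Hilbert decomposition has at most $\sum_{\ab\in[\nb,\gb]}\dim_\KK M_\ab$ summands, because $i\in\cC(\Sb_i)$. So there are finitely many candidate families $(R_i,\Sb_i)_i$ with $\Sb_i\in[\nb,\gb]$.
For such a family, neither $|\cC(\ab)|$ nor $\dim_\KK M_\ab$ changes if a coordinate $a_k>g_k$ is replaced by $g_k+1$.
Thus finitely many comparisons decide whether it is a Hilbert decomposition. If it is, the matrices $A_\ab$ are obtained from the presentation by linear algebra, and one expands their determinants.
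\end{proof}

\end{document}
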